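\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\re}{Re}
\title{\uppercase{Chen's conjecture for hypersurfaces in Einstein manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chen's conjecture asserts that biharmonic submanifolds of Euclidean spaces are minimal. For hypersurfaces it has recently been proved in all dimensions, together with its analogue in hyperbolic space. A hypersurface of an Einstein manifold obeys the same biharmonic equations as a hypersurface of a space form. We show that the conclusion nevertheless fails there. Non-minimal biharmonic hypersurfaces exist in Ricci-flat K\"ahler manifolds and in Einstein manifolds with sectional curvature arbitrarily close to $-1$. In fact, every real analytic Riemannian manifold of dimension at least five is locally a non-minimal biharmonic hypersurface of a Ricci-flat manifold. The ambient manifolds in these examples are incomplete. In the opposite direction, let $N$ be a complete Einstein manifold with non-positive scalar curvature and sectional curvature bounded above. We prove that a biharmonic hypersurface of $N$ is minimal if the gradient lines of its mean curvature are geodesics. This contains the theorem for space forms. As an application, biharmonic Hopf hypersurfaces of complex hyperbolic spaces are minimal.
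\end{abstract}

\section{Introduction}
A submanifold of a Euclidean space is biharmonic when its mean curvature vector field is harmonic. Minimal submanifolds have this property, and in 1991 B.-Y. Chen \cite{Chen} proposed that there are no others:

{\em A biharmonic submanifold of a Euclidean space is minimal.}

For hypersurfaces, the first cases were settled by Chen and Jiang in $\mathbb E^3$ and by Hasanis and Vlachos \cite{HV} in $\mathbb E^4$. In arbitrary dimension, Dimitri\'c \cite{Dim} treated two distinct principal curvatures and Fu \cite{Fu} treated three. Fu, Hong and Zhan \cite{FHZ} settled $\mathbb E^5$. In 2026 the hypersurface case was completed by Abraham (see the account in \cite{FHY1}) and by Fu, Hong and Yang \cite{FHY1}, whose theorem covers hyperbolic space as well. The same three authors then extended it to submanifolds with parallel normalized mean curvature vector \cite{FHY2}.

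Jiang's definition of biharmonic maps \cite{Jiang} makes sense in any ambient manifold. Caddeo, Montaldo and Oniciuc \cite{CMO} conjectured that Chen's statement holds whenever the ambient sectional curvature is non-positive. For spheres, Balmu\c s, Montaldo and Oniciuc \cite{BMO} conjectured that biharmonic submanifolds have constant mean curvature. Ou and Tang \cite{OT} disproved the first of these conjectures in incomplete conformally flat manifolds of variable negative curvature.

The biharmonic equations of a hypersurface involve only the Ricci tensor of the ambient manifold \cite{Ou}. For an Einstein metric they coincide with the equations in a space form, whereas the metrics of Ou and Tang are not Einstein. It is therefore natural to ask whether the theorem of \cite{FHY1} is really a theorem about Einstein manifolds. Positive results are known for complete hypersurfaces under integrability or curvature assumptions \cite{NU,MO}. To our knowledge, no biharmonic hypersurface with non-constant mean curvature was known in any Einstein manifold.

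In this paper we answer the question in the negative, in every dimension in which Einstein metrics differ from space forms. For each $n\geq3$ we find biharmonic hypersurfaces $M^n$ with non-constant mean curvature in Einstein manifolds with curvature arbitrarily close to $-1$, $0$ or $1$ (Theorem \ref{pinched}). These have at most three distinct principal curvatures. One example, in a hyperk\"ahler four-manifold, is given by an explicit formula (Example \ref{GH}). For $n\geq5$ there is no local restriction at all on a real analytic induced metric (Theorem \ref{universal}). For $n\geq5$ the hypersurface can also be taken complete, and closed if the Einstein constant is positive (Theorem \ref{global}).

We then show that completeness of the ambient manifold restores rigidity in a class containing all hypersurfaces of space forms to which the question applies. Let $N$ be a complete Einstein manifold with non-positive scalar curvature and sectional curvature bounded above. A biharmonic hypersurface of $N$, however small, is minimal if the gradient lines of its mean curvature are geodesics of the hypersurface (Theorem \ref{rigid}). The hypersurfaces of Theorem \ref{pinched} satisfy this last condition, so completeness of $N$ cannot be dropped. As an application we obtain the minimality of biharmonic Hopf hypersurfaces in complex hyperbolic spaces.

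Two questions are left open. We do not settle Chen's conjecture in codimension two or more, and we do not know whether Theorem \ref{rigid} holds without the condition on gradient lines.

\section{Preliminaries}
Let $N^{n+1}$ be an Einstein manifold with Ricci tensor $\Lambda\langle\,,\rangle$, and let $M^n$ be a connected hypersurface with local unit normal $\xi$. Throughout, $m=n-1\geq1$. A tilde marks the connection and curvature of $N$, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The shape operator is defined by $\tilde\nabla_X\xi=-AX$. We write $H$ for the mean curvature and put
\[
f=\tr A=nH .
\]
The equations of Gauss and Codazzi read
\begin{align}
\langle R(X,Y)Z,Z'\rangle&=\langle\tilde R(X,Y)Z,Z'\rangle+\langle AY,Z\rangle\langle AX,Z'\rangle-\langle AX,Z\rangle\langle AY,Z'\rangle,\label{gauss}\\
\tilde R(X,Y)\xi&=(\nabla_YA)X-(\nabla_XA)Y.\label{codazzi}
\end{align}
Since $N$ is Einstein, taking traces gives
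\begin{equation}\label{constraints}
\Scal=m\Lambda+f^2-|A|^2,\qquad \dv A=df,
\end{equation}
where $\Scal$ is the scalar curvature of $M$.

\begin{definition}
A hypersurface is {\em biharmonic} if its inclusion is a critical point of the bienergy. It is {\em proper biharmonic} if, in addition, it is not minimal.
\end{definition}

By \cite{Ou}, a hypersurface of $N$ is biharmonic if and only if
\begin{align}
&\Delta f=f(|A|^2-\Lambda),\label{normal}\\
&2A\grad f+f\grad f=0.\label{tangent}
\end{align}
Here and below $\Delta=\dv\grad$.

Einstein metrics are real analytic in harmonic coordinates \cite{DK}. We shall use the following converse of \eqref{constraints}, due to Koiso \cite{Koiso}; see also \cite{AMM}.

\begin{theorem}\label{koiso}
Let $(M^n,g)$ be a real analytic Riemannian manifold. Let $A$ be a real analytic symmetric endomorphism field satisfying \eqref{constraints} with $f=\tr A$. Then a neighbourhood of $M\times\{0\}$ in $M\times\mathbb R$ carries an Einstein metric with constant $\Lambda$, in which $M\times\{0\}$ has induced metric $g$ and shape operator $A$.
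\end{theorem}

We next rewrite the equation $\dv A=df$. Let $f$ be a function on $(M^n,g)$, and let $T$ be a unit field orthogonal to a foliation by hypersurfaces $\Sigma$ on which $f$ is constant. Let $W$ be the symmetric operator $Z\mapsto\nabla_ZT$ on $T^\perp$, let $h=\tr W$, and let $W_0$ be the trace-free part of $W$. Put
\begin{equation}\label{notation}
\lambda=-\frac f2,\qquad b=\frac{n+8}{4m},\qquad \beta=-\frac32\,Tf-\frac{n+2}{2m}\,fh .
\end{equation}

\begin{lemma}\label{split}
Let $A$ be a symmetric endomorphism field with $AT=\lambda T$ and $\tr A=f$. Let $B$ be its restriction to $T^\perp$, and $B_0$ the trace-free part of $B$. Then \eqref{tangent} holds and $|A|^2=bf^2+|B_0|^2$. Moreover, $\dv A=df$ if and only if
\begin{equation}\label{momentum}
\langle W_0,B_0\rangle=\beta,\qquad \dv_\Sigma B_0=(B-\lambda)\nabla_TT .
\end{equation}
\end{lemma}
\begin{proof}
The first two claims follow from $\grad f=(Tf)T$ and $\tr B=3f/2$. Differentiating $AT=\lambda T$ gives
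\begin{equation}\label{dAT}
(\nabla_XA)T=(X\lambda)T+(\lambda-B)\nabla_XT .
\end{equation}
Hence $(\dv A)(T)=T\lambda+\lambda h-\langle W,B\rangle$. This equals $Tf$ exactly when $\langle W_0,B_0\rangle=\beta$. For $Z\perp T$ we have $Zf=0$ and
\[
(\dv A)(Z)=(\dv_\Sigma B_0)(Z)+\langle(\lambda-B)\nabla_TT,Z\rangle ,
\]
which gives the second equation.
\end{proof}

\section{Biharmonic hypersurfaces with prescribed metric}
Fix $\Lambda\in\mathbb R$, a Riemannian manifold $(M^n,g)$ and a function $f$ with $\grad f\neq0$. Take $T=\grad f/|\grad f|$ and set
\[
S=f^2-\Scal+m\Lambda .
\]
The quantities $S$, $W_0$ and $\beta$ depend only on $g$, $f$ and $\Lambda$.

Suppose that $(M,g)$ is a biharmonic hypersurface of an Einstein manifold with constant $\Lambda$, and that $f=nH$. Then $|A|^2=S$ by \eqref{constraints}, and $AT=\lambda T$ by \eqref{tangent}. So \eqref{normal}, Lemma \ref{split} and the Cauchy--Schwarz inequality give
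\begin{equation}\label{necessary}
\Delta f=f(S-\Lambda),\qquad S\geq bf^2,\qquad |W_0|^2(S-bf^2)\geq\beta^2 .
\end{equation}
The key fact is that these conditions are also sufficient, once the inequalities are strict.

\begin{lemma}\label{realize}
Let $n\geq4$, and let $g$ and $f$ be real analytic with $\Delta f=f(S-\Lambda)$. Suppose that $\grad f\neq0$ and $|W_0|^2(S-bf^2)>\beta^2$ at a point $x_0$. Then a neighbourhood of $x_0$ is a biharmonic hypersurface, with $nH=f$, of an Einstein manifold with constant $\Lambda$.
\end{lemma}
\begin{proof}
We have $m\geq3$ and $W_0\neq0$ at $x_0$. So there is an analytic orthonormal frame $e_1,\dots,e_m$ of $T^\perp$ which diagonalizes $W$ at $x_0$, with different eigenvalues for $e_2$ and $e_3$. We seek a symmetric operator $B_0=(c_{ij})$ on $T^\perp$ that satisfies the second equation of \eqref{momentum} and
\begin{equation}\label{algebraic}
\tr B_0=0,\qquad\langle W_0,B_0\rangle=\beta,\qquad|B_0|^2=S-bf^2 .
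\end{equation}
At $x_0$, the system \eqref{algebraic} has the solution
\[
B_0^*=\frac{\beta}{|W_0|^2}\,W_0+\tau\,(e_2\otimes e_3+e_3\otimes e_2),
\]
where $\tau>0$ is fixed by the last equation.

Split $B_0$ into its first row $u=(c_{11},\dots,c_{1m})$ and the block $c'=(c_{ij})_{i,j\geq2}$. Let $u^*$ be the first row of $B_0^*$. At $(x_0,B_0^*)$, the gradients of the three equations \eqref{algebraic} with respect to $c'$ are the corresponding blocks of $I$, $W_0$ and $2B_0^*$. The second block is diagonal and not scalar, and the third is not diagonal. So the three are linearly independent. By the implicit function theorem, there is an analytic map $c'=F(x,u)$ near $(x_0,u^*)$ for which \eqref{algebraic} holds identically.

The second equation of \eqref{momentum} now takes the form
\begin{equation}\label{CK}
e_1(u_j)+\sum_{i=2}^m e_i\big(c_{ij}(x,u)\big)=G_j(x,u),\qquad j=1,\dots,m,
\end{equation}
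with analytic $G_j$. Choose analytic coordinates $y^0,\dots,y^m$ centred at $x_0$ such that $\partial/\partial y^i=e_i$ at $x_0$ for $i\geq1$. In \eqref{CK}, the coefficient matrix of $\partial u/\partial y^1$ is the identity at $(x_0,u^*)$. The Cauchy--Kovalevskaya theorem therefore gives an analytic solution with $u=u^*$ on $\{y^1=0\}$.

Define $A$ by $AT=\lambda T$ and $A=\frac{3f}{2m}I+B_0$ on $T^\perp$. By Lemma \ref{split}, $|A|^2=S$, and \eqref{constraints} and \eqref{tangent} hold. Equation \eqref{normal} holds by hypothesis. Theorem \ref{koiso} provides the ambient manifold.
\end{proof}

It remains to find $f$ when only $g$ is given. We have
\[
S-bf^2=\frac{3(n-4)}{4m}f^2-\Scal+m\Lambda .
\]
If $n\geq5$, this is positive at $x_0$ when $f(x_0)$ is large. If $n=4$, it is positive whenever $\Scal(x_0)<3\Lambda$.

Take normal coordinates $x^1,\dots,x^n$ at $x_0$. The Cauchy--Kovalevskaya theorem solves $\Delta f=f(S-\Lambda)$ with arbitrary analytic values of $f$ and $\partial f/\partial x^n$ on $\{x^n=0\}$. So we may prescribe $f(x_0)>0$, the gradient $\grad f=\partial/\partial x^n$ at $x_0$, and the Hessian of $f$ on $T^\perp$ at $x_0$. This Hessian is $W$. Choose its trace so that $\beta=0$, and choose its trace-free part to be non-zero. Then Lemma \ref{realize} applies, and we have proved the following.

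\begin{theorem}\label{universal}
Let $(M^n,g)$ be a real analytic Riemannian manifold, $x_0\in M$ and $\Lambda\in\mathbb R$. Suppose that $n\geq5$, or that $n=4$ and $\Scal(x_0)<3\Lambda$. Then a neighbourhood of $x_0$ embeds isometrically in an Einstein manifold with constant $\Lambda$, as a biharmonic hypersurface with non-constant mean curvature.
\end{theorem}

\begin{remark}
For $n=4$, \eqref{necessary} forces $\Scal\leq3\Lambda$ wherever $\grad H\neq0$. So the restriction in that dimension is necessary, apart from the case of equality.
\end{remark}

\section{Biharmonic hypersurfaces of cohomogeneity one}
On the product of an interval with space forms $(F_j,g_j)$ of dimension $p_j$ and curvature $k_j$, consider the metric
\[
g=ds^2+\sum_jr_j(s)^2g_j,\qquad \sum_jp_j=m .
\]
Let $T=\partial/\partial s$ and $w_j=r_j'/r_j$, so that $h=\sum p_jw_j$. Let $A$ have the eigenvalue $-f(s)/2$ on $T$ and the eigenvalue $\mu_j(s)$ along $F_j$, and write $S=f^2/4+\sum p_j\mu_j^2$. The second equation of \eqref{momentum} holds automatically. Hence $\tr A=f$, \eqref{constraints}, \eqref{normal} and \eqref{tangent} reduce to
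\begin{gather}
\sum p_j\mu_j=\frac32f,\qquad\sum p_jw_j\mu_j=-\frac32f'-\frac12fh,\label{W1}\\
f''+hf'=f(S-\Lambda),\label{W2}\\
\sum\frac{p_j(p_j-1)k_j}{r_j^2}-2h'-h^2-\sum p_jw_j^2=m\Lambda+f^2-S.\label{W3}
\end{gather}
By Theorem \ref{koiso}, each analytic solution is a biharmonic hypersurface of an Einstein manifold with constant $\Lambda$. The gradient lines of its mean curvature are geodesics.

We first perturb a totally geodesic hypersurface of a space form. Let $n\geq3$, $c\in\{-1,0,1\}$ and $\Lambda=nc$. Take $F_1=\mathbb R$ and $F_2=\mathbb S^{n-2}$. The metric $g$ has constant curvature $c$ when $(r_1,r_2)$ is, respectively,
\[
(\cosh s,\sinh s),\qquad(1,s),\qquad(\cos s,\sin s).
\]
In each case $w_1\neq w_2$ at $s_0=1/2$.

Keep $r_1$ fixed. As long as $w_1\neq w_2$, the equations \eqref{W1} express $\mu_1$ and $\mu_2$ linearly in $f$ and $f'$. Then \eqref{W2} and \eqref{W3} form an analytic system of ordinary differential equations, solved for $f''$ and $r_2''$. One solution is $f=0$ with the above $r_2$. Change its initial data to $f(s_0)=f'(s_0)=\eta>0$, keeping $r_2(s_0)$ and $r_2'(s_0)$. We obtain a biharmonic hypersurface with non-constant mean curvature.

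Let $\eta\to0$, and consider a point with $s=s_0$. There $A$ and $\nabla A$ tend to zero, and $R$ tends to the tensor of constant curvature $c$. By \eqref{gauss} and \eqref{codazzi}, the components of $\tilde R$ that involve $\xi$ at most once tend to those of constant curvature $c$. So do the remaining components, because
\[
\langle\tilde R(X,\xi)\xi,Y\rangle=nc\,\langle X,Y\rangle-\sum_{i=1}^n\langle\tilde R(X,e_i)e_i,Y\rangle
\]
for an orthonormal frame $e_1,\dots,e_n$ of $M$. Restricting to a small neighbourhood of the point, we arrive at the following result.

\begin{theorem}\label{pinched}
Let $n\geq3$, $c\in\{-1,0,1\}$ and $\varepsilon>0$. There is an Einstein manifold $N^{n+1}$, with constant $nc$ and all sectional curvatures in $(c-\varepsilon,c+\varepsilon)$, which contains a biharmonic hypersurface with non-constant mean curvature and at most three distinct principal curvatures. In particular, the conjecture of {\rm\cite{CMO}} is false for Einstein metrics of negative sectional curvature.
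\end{theorem}

We turn to global examples. Let $n\geq5$ and $p=n-3$, and take $F_1=F_2=\mathbb R$ and $F_3=\mathbb S^p$. Given analytic functions $f>0$, $h$ and $r>0$ on $\mathbb R$, define $\beta$ by \eqref{notation} and put
\begin{gather*}
w=\frac{r'}r,\qquad v=\frac{h-pw}2,\qquad S=\Lambda+\frac{f''+hf'}f,\\
E=\frac{p(p-1)}{r^2}-2h'-h^2-2v^2-pw^2-m\Lambda-f^2+S .
\end{gather*}

\begin{lemma}\label{ansatz}
Suppose that $E>0$ and $E\,(S-bf^2)>\beta^2$ on $\mathbb R$, and let $\sigma=\sqrt{E/2}$. Then \eqref{W1}--\eqref{W3} have an analytic solution on $\mathbb R$ with
\[
w_1=v+\sigma,\qquad w_2=v-\sigma,\qquad r_3=r .
\]
If $f$, $h$ and $r$ have a common period, the $\mu_j$ have the same period.
\end{lemma}
\begin{proof}
Put $\mu=3f/(2m)$ and try
\[
\mu_1=\mu+\tau+\kappa,\qquad\mu_2=\mu+\tau-\kappa,\qquad\mu_3=\mu-2\tau/p .
\]
The first equation of \eqref{W1} holds, and the second becomes $2\sigma\kappa+2(v-w)\tau=\beta$. Equations \eqref{W2} and \eqref{W3} hold by the definitions of $S$ and $E$, provided that
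\[
(2+4/p)\tau^2+2\kappa^2=S-bf^2 .
\]
Eliminating $\kappa$ leaves a quadratic equation for $\tau$. Its left side equals $\beta^2/E<S-bf^2$ at $\tau=0$. So there is exactly one positive root. This root is simple, and hence analytic in $s$.
\end{proof}

For any $\Lambda$, set $k=|\Lambda|+2$ and $y=ks^2$, and choose
\[
f=1-\frac1{2(1+y)},\qquad h=6ks(1+y)^2,\qquad r=\frac{\delta}{(1+s^2)^3}.
\]
Then $hf'=6ky$ and $f''=k(1-3y)(1+y)^{-3}\geq k(1-6y)$. Since $f\leq1$ and $b\leq1$, we get $S\geq2$ and $S-bf^2\geq1$. Apart from $p(p-1)/r^2$ and $S$, the terms of $E-\beta^2$ are $O(1+s^{10})$ and do not depend on $\delta$. Thus $E>\beta^2$ on $\mathbb R$ for small $\delta$, and Lemma \ref{ansatz} applies. The resulting metric on $\mathbb R^3\times\mathbb S^p$ is complete.

For $\Lambda>0$, choose instead $f=\eta(2+\cos\eta s)$, $h=0$ and $r$ constant. Fix $\eta$ so small that $S-bf^2\geq\Lambda/2$, and let $L=2\pi/\eta$. Lemma \ref{ansatz} applies for all small $r$. The integral $\int_0^L\sigma\,ds$ is continuous in $r$ and tends to infinity as $r\to0$. So we can make it equal to $\log a$, where $a>1$ is an eigenvalue of a power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The map
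\[
(s,x_1,x_2)\longmapsto(s+L,\;x_1/a,\;ax_2)
\]
then preserves $g$ and $A$, and $\operatorname{diag}(1/a,a)$ preserves a lattice in $\mathbb R^2$. The data descend to the product of $\mathbb S^p$ with a torus bundle over the circle.

Applying Theorem \ref{koiso} along the whole of $M$, we obtain the following.

\begin{theorem}\label{global}
Let $n\geq5$. For every $\Lambda\in\mathbb R$, some Einstein manifold $N^{n+1}$ with constant $\Lambda$ contains a complete biharmonic hypersurface with non-constant mean curvature. If $\Lambda>0$, the hypersurface can be chosen closed.
\end{theorem}

The next example needs no existence theorem.

\begin{example}\label{GH}
Let $(\rho,\vartheta,\varphi)$ be spherical coordinates on $\mathbb E^3$. Put $\cot\vartheta_0=\sqrt{3/2}$, $a=-\frac23\cos\vartheta_0$ and
\[
V=1+a\log\frac{\tan(\vartheta/2)}{\tan(\vartheta_0/2)} .
\]
Then $V$ is harmonic and $*dV=d(-a\rho\,d\varphi)$. Hence, where $V>0$, the Gibbons--Hawking metric \cite{GH}
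\[
V\big(d\rho^2+\rho^2d\vartheta^2+\rho^2\sin^2\vartheta\,d\varphi^2\big)+V^{-1}(d\psi-a\rho\,d\varphi)^2
\]
is hyperk\"ahler, and in particular Ricci-flat.

On the hypersurface $\vartheta=\vartheta_0$ we have $V=1$ and $V'=-2/\sqrt6$. Its principal curvatures $V'/(2\rho)$, $(V'/2+\cot\vartheta_0)/\rho$ and $-V'/(2\rho)$ are
\[
-\frac1{\sqrt6\,\rho},\qquad\frac2{\sqrt6\,\rho},\qquad\frac1{\sqrt6\,\rho},
\]
and the first belongs to $\grad\rho$. Thus $f=2/(\sqrt6\,\rho)$, and \eqref{tangent} holds. The volume density is proportional to $\rho$, so $\Delta f=f/\rho^2=f|A|^2$. The hypersurface is therefore proper biharmonic. Products with $\mathbb C^k$ give examples in Ricci-flat K\"ahler manifolds of every complex dimension at least two.
\end{example}

\section{Biharmonic hypersurfaces in complete Einstein manifolds}
From here on, $N^{n+1}$ is a complete Einstein manifold whose sectional curvature is bounded above, and $M^n$ is a biharmonic hypersurface. On the open set $\mathcal U=\{\grad f\neq0\}$, let $T$ be a unit field parallel to $\grad f$. Then $AT=\lambda T$, and the notation of Lemma \ref{split} applies. We assume that
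\begin{equation}\label{geodesic}
\nabla_TT=0\quad\text{on }\mathcal U .
\end{equation}
Equivalently, $|\grad H|$ is locally constant on the level sets of $H$.

As in the work of Abraham and of Fu, Hong and Yang \cite{FHY1}, we continue a system of ordinary differential equations beyond the given hypersurface. In a space form that system is diagonal and has scalar first integrals. Here it is a system of matrices which need not commute, and its endpoint requires a different argument.

Suppose that $bf^2>\Lambda$ at some point of $\mathcal U$. We will derive a contradiction. After moving the point slightly and choosing the signs of $\xi$ and $T$, we have $\lambda>0$ and $T\lambda>0$ there. Let $\gamma(t)$ be the integral curve of $T$ that starts at this point.

Take an orthonormal frame $E_1,\dots,E_m$ of $T^\perp$, parallel in $M$ along $\gamma$. The covariant derivatives in $N$ are
\begin{equation}\label{frame}
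\gamma'=T,\qquad T'=\lambda\xi,\qquad\xi'=-\lambda T,\qquad E_i'=0 .
\end{equation}
Put $P_{ij}=\langle\tilde R(E_j,T)T,E_i\rangle$ and $Q_{ij}=\langle\tilde R(E_j,T)\xi,E_i\rangle$. By \eqref{geodesic}, \eqref{gauss}, \eqref{codazzi} and \eqref{dAT},
\begin{equation}\label{riccati}
W'=-W^2-\lambda B-P,\qquad B'=(\lambda-B)W+Q .
\end{equation}
Define $J$ by $J'=WJ$ and $J(0)=I$, and put $X=WJ$ and $Y=BJ$. Then
\begin{equation}\label{system}
J'=X,\quad X'=-\lambda Y-PJ,\quad Y'=\lambda X+QJ,\quad\lambda=-\tfrac13\tr(YJ^{-1}).
\end{equation}

Equations \eqref{frame} and \eqref{system} define an analytic vector field on the product of the orthonormal frame bundle of $N$ with $GL(m,\mathbb R)\times(\mathbb R^{m\times m})^2$. Extend our solution to its maximal interval $[0,t_*)$. There we define $W=XJ^{-1}$, $B=YJ^{-1}$ and $V=\det J>0$. By analyticity, $J^TX$ and $J^TY$ remain symmetric, and \eqref{normal} persists in the form
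\begin{equation}\label{flux}
(\lambda'V)'=\lambda\,(\lambda^2+|B|^2-\Lambda)\,V .
\end{equation}
Since $\tr B=-3\lambda$, we have $\lambda^2+|B|^2\geq4b\lambda^2$. Also $4b\lambda(0)^2>\Lambda$. So there is $c_0>0$ with $\lambda^2+|B|^2-\Lambda\geq c_0\lambda^2$ whenever $\lambda\geq\lambda(0)$. It follows from \eqref{flux} that $\lambda$ is increasing and
\begin{equation}\label{delta}
\lambda'V\geq\lambda'(0)>0\quad\text{on }[0,t_*).
\end{equation}
Below, $c$ and $C$ denote positive constants independent of $t$.

\begin{lemma}\label{finite}
The endpoint $t_*$ is finite.
\end{lemma}
\begin{proof}
The trace of $P$ is $\Lambda$ minus the sectional curvature of the plane spanned by $T$ and $\xi$. So \eqref{riccati} gives
\[
h'\leq3\lambda^2+C-h^2/m
\]
for $h=\tr W=V'/V$. If $C_1$ is large, then $h(0)<C_1\lambda(0)$, and $h'<0$ wherever $h=C_1\lambda$. Since $\lambda$ increases, $h\leq C_1\lambda$ throughout.

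Now \eqref{flux} gives $\lambda''+C_1\lambda\lambda'\geq c_0\lambda^3$. For $z=\lambda'/\lambda^2$ this says
\[
z'\geq\lambda\,(c_0-C_1z-2z^2).
\]
Hence $z\geq c$. Since $(1/\lambda)'=-z$, the interval is finite.
\end{proof}

Write $r=t_*-t$ and $\theta(t)=\int_0^t\lambda$, and put $\Phi=e^{-i\theta}(X+iY)$. By \eqref{system},
\begin{equation}\label{linear}
J'=\re(e^{i\theta}\Phi),\qquad\Phi'=e^{-i\theta}(iQ-P)J .
\end{equation}
The curve $\gamma$ has finite length and $N$ is complete. So $\gamma$ stays in a compact set, and \eqref{linear} is a linear system with bounded coefficients. Consequently $J$ and $\Phi$ are Lipschitz and have limits $J_*$ and $\Phi_*$ at $t_*$. By Gronwall's inequality, no non-zero real vector is annihilated by both limits.

If $J_*$ were invertible, the solution would stay in a compact part of the phase space, contrary to maximality. Hence $K=\ker J_*$ has dimension $d\geq1$. Hadamard's inequality gives
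\begin{equation}\label{volume}
V\leq Cr^d,\qquad V\leq C\,\|J|_K\| .
\end{equation}
With \eqref{delta} this yields $\lambda'\geq cr^{-d}$, and so $\lambda\to\infty$.

Let $L$ be the orthogonal complement of the range of $J_*$. The symmetry of $J^T\Phi$ shows that
\begin{equation}\label{KL}
\Phi_*(K)\subset L\otimes\mathbb C .
\end{equation}

\begin{lemma}\label{spiral}
The angle $\theta$ tends to infinity as $t\to t_*$.
\end{lemma}
\begin{proof}
Suppose that $\theta$ is bounded. Since $\lambda$ increases, $\lambda r\leq\int_t^{t_*}\lambda\to0$. As $\lambda'\geq cr^{-d}$, this forces $d=1$. Let $v$ and $e$ be unit vectors spanning $K$ and $L$. The matrices $X$ and $Y$ converge. By \eqref{KL},
\[
Xv\to\kappa e,\qquad Yv\to\kappa'e,\qquad(\kappa,\kappa')\neq(0,0).
\]

Put $j=\langle Jv,e\rangle$ and $y=\langle Yv,e\rangle$. With respect to $v^\perp\oplus K$ and $e^\perp\oplus L$, the first diagonal block of $J$ has an invertible limit, and the other three blocks are $O(r)$. Block inversion gives
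\begin{equation}\label{schur}
-3\lambda=\tr(YJ^{-1})=\frac{y+O(r)}{j+O(r^2)}+O(1).
\end{equation}
If $\kappa'\neq0$, then $\lambda\geq c/r$ near $t_*$, which contradicts $\lambda r\to0$.

So $\kappa'=0$, and we may assume $\kappa>0$. Then $j'\to\kappa$ and $j=-\kappa r(1+o(1))$. Moreover $y'=\lambda j'+O(r)\geq-Cr$ near $t_*$, and $y\to0$. Hence $y\leq Cr^2$. The right side of \eqref{schur} is therefore bounded below. This contradicts $\lambda\to\infty$.
\end{proof}

Consider the plane curve
\[
\zeta(t)=-\int_t^{t_*}e^{i\theta(s)}\,ds .
\]
It has unit speed and increasing curvature $\lambda$, and it ends at the origin. The next lemma says that it winds around the origin and controls $J$ on $K$.

\begin{lemma}\label{model}
The function $\zeta$ does not vanish on $[0,t_*)$, and its continuous argument tends to infinity. For $v\in K$ and $t$ near $t_*$,
\begin{equation}\label{approx}
Jv=\re(\zeta\,\Phi_*v)+O\big(r|\zeta||v|\big).
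\end{equation}
\end{lemma}
\begin{proof}
Integrating by parts and using $\lambda\to\infty$, we find
\begin{equation}\label{support}
i\,\zeta(t)e^{-i\theta(t)}=\int_t^{t_*}\Big(1-e^{i(\theta(s)-\theta(t))}\Big)\frac{\lambda'(s)}{\lambda(s)^2}\,ds .
\end{equation}
The right side has positive real part and modulus at most $2/\lambda(t)$. Thus $0<|\zeta|\leq2/\lambda$, and $\arg\zeta-\theta$ is bounded. Lemma \ref{spiral} now gives the first assertion.

Let $D(t)$ be the maximum of $|\zeta|$ on $[t,t_*]$. For $v\in K$, integration by parts in \eqref{linear} gives
\[
J(t)v=\re\Big(\zeta(t)\Phi(t)v+\int_t^{t_*}\zeta\,\Phi'v\,ds\Big).
\]
Since $|\Phi'v|\leq C|Jv|$, taking suprema shows that $\|J|_K\|\leq CD$ near $t_*$. Substituting this back, we get
\[
Jv=\re(\zeta\,\Phi_*v)+O\big(r|\zeta|+rD^2\big)|v| .
\]
Also $\lambda'\geq c/D$, by \eqref{delta} and \eqref{volume}. It remains to prove that $D^2\leq C|\zeta|$.

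Fix $t$ and write $D=D(t)$. The claim is clear if $|\zeta(t)|\geq D/2$. Otherwise the maximum is attained at an interior point $t_1$. There $(|\zeta|^2)''\leq0$, and hence $\lambda(t_1)\geq1/D$. On the interval $[t_1,t_1+D/2]$, which lies in $[t,t_*)$, we have $|\zeta|\geq D/2$. On this interval, therefore,
\[
\frac1D\leq\lambda\leq\frac4D,\qquad\frac{\lambda'}{\lambda^2}\geq cD,\qquad ds\geq\frac D4\,d\theta ,
\]
and $\theta$ increases by at least $1/2$. The integral of $1-\cos$ over an interval of length $1/2$ has a positive lower bound. So the real part of \eqref{support} gives $|\zeta(t)|\geq cD^2$.
\end{proof}

\begin{lemma}\label{pencil}
There are real numbers $\alpha$ and $a$ such that $U_*=\re(e^{i\alpha}\Phi_*)+aJ_*$ is invertible.
\end{lemma}
\begin{proof}
Differentiating $J^TY=Y^TJ$ gives $X^TY-Y^TX=J^T(Q^T-Q)J$. The left side is the imaginary part of the Hermitian matrix $\bar\Phi^T\Phi$. Hence the Hermitian form $|\Phi_*v|^2$ on $K\otimes\mathbb C$ has real coefficients. It is positive on non-zero real vectors, so it is positive definite. By \eqref{KL}, $\Phi_*$ maps $K\otimes\mathbb C$ isomorphically onto $L\otimes\mathbb C$.

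Write this map as $\Phi_1+i\Phi_2$, with $\Phi_1$ and $\Phi_2$ real. The homogeneous polynomial $\det(x_1\Phi_1+x_2\Phi_2)$ does not vanish at $(1,i)$. So it is non-zero at $(\cos\alpha,-\sin\alpha)$ for some real $\alpha$. For this $\alpha$, $U_*$ maps $K$ isomorphically onto $L$. For large $a$, its block $K^\perp\to L^\perp$ is invertible as well.
\end{proof}

We can now reach the contradiction. Put
\[
U=\re(e^{i\alpha}\Phi)+aJ,\qquad G=J^TU .
\]
The matrix $G$ is a real combination of $J^TX$, $J^TY$ and $J^TJ$, so it is symmetric. By Lemma \ref{pencil} it is invertible for $t<t_*$ close to $t_*$. Its index is therefore constant for such $t$.

The limit of $G$ is $U_*^TJ_*$, whose kernel is $K$. Hence the block of $G$ on $K^\perp$ has an invertible limit, and its index is eventually constant too. By \eqref{approx}, $Gv=U^TJv=O(|\zeta||v|)$ for $v\in K$. So the Schur complement on $K$ differs from the block of $G$ on $K$ by $O(|\zeta|^2)$.

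By Lemma \ref{model}, each of the equalities $\zeta=\pm|\zeta|e^{i\alpha}$ holds at times arbitrarily close to $t_*$. At these times \eqref{approx} gives
\[
\langle Gv,v\rangle=\langle Jv,Uv\rangle=\pm|\zeta|\big(|U_*v|^2+O(r)|v|^2\big),\qquad v\in K .
\]
The Schur complement is thus positive definite for one sign and negative definite for the other. The index of $G$ changes by $d\geq1$, which is impossible.

We conclude that $bf^2\leq\Lambda$ on $\mathcal U$. If $\Lambda\leq0$, this forces $\mathcal U$ to be empty. Then $f$ is constant, and \eqref{normal} gives $f=0$. Summing up, we have proved the following theorem.

\begin{theorem}\label{rigid}
Let $N^{n+1}$ be a complete Einstein manifold with constant $\Lambda$ and sectional curvature bounded above. Let $M^n$ be a biharmonic hypersurface, not necessarily complete, on which the gradient lines of $H$ are geodesics. If $\Lambda\leq0$, then $M$ is minimal. If $\Lambda>0$, then
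\[
H^2\leq\frac{4(n-1)\Lambda}{n^2(n+8)}
\]
at every point where $\grad H\neq0$.
\end{theorem}

\begin{remark}\label{criterion}
Condition \eqref{geodesic} can be tested on the ambient curvature. Work on the open dense subset of $\mathcal U$ where the multiplicity of $\lambda$ is locally constant. For a unit vector $Z\perp T$, equations \eqref{codazzi} and \eqref{dAT} give
\[
\langle(\lambda-B)\nabla_TT,Z\rangle=\langle\tilde R(Z,T)\xi,T\rangle .
\]
If in addition $AZ=\lambda Z$, they give
\[
T\lambda=\langle\tilde R(Z,T)\xi,Z\rangle .
\]
Suppose that both right sides vanish. Since $T\lambda\neq0$, the eigenvalue $\lambda$ is simple, and then \eqref{geodesic} follows. This is always the case in a space form. So Theorem \ref{rigid} contains Theorem 1.1 of \cite{FHY1}, as well as the non-strict form of the bound proved there for spheres.
\end{remark}

We close with an application. A real hypersurface of a K\"ahler manifold with complex structure $\mathcal J$ is called {\em Hopf} if $\mathcal J\xi$ is a principal direction.

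\begin{corollary}
Every biharmonic Hopf hypersurface of a complex hyperbolic space $\mathbb CH^k$, $k\geq2$, is minimal.
\end{corollary}
\begin{proof}
The principal curvature of $\mathcal J\xi$ is locally constant \cite{NR}. Since $\grad\lambda\neq0$ on $\mathcal U$, it differs from $\lambda$ on a dense subset of $\mathcal U$. There the eigenspace of $\lambda$, which contains $T$, is orthogonal to $\mathcal J\xi$. Let $4c$ be the holomorphic sectional curvature. For tangent $Z$ we then have
\[
\tilde R(Z,T)\xi=c\,\big(\langle Z,\mathcal J\xi\rangle\,\mathcal JT+2\langle Z,\mathcal JT\rangle\,\mathcal J\xi\big).
\]
This vector is orthogonal to $T$. It is also orthogonal to $Z$ when $Z\perp\mathcal J\xi$. By Remark \ref{criterion}, condition \eqref{geodesic} holds, and Theorem \ref{rigid} applies.
\end{proof}

\end{document}
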